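\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Un}{\operatorname{U}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
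\newcommand{\vt}{\mathbin{\bar\otimes}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\nor}[1]{\lVert #1 \rVert}

\title[A short proof of strong solidity]{A short proof of strong solidity for lattices in $\SO(n,1)$ and $\SU(n,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Sinclair's theorem that ICC lattices in $\SO(n,1)$ and $\SU(n,1)$ have strongly solid group factors. The proof applies to every discrete subgroup of $\Un(n,1)$. It quotes no approximation property of the group, no weak compactness theorem, no amenable boundary action and no representation theory of Lie groups.
\end{abstract}

\maketitle

\section*{Introduction}

Ozawa and Popa \cite{OP1} proved that the free group factors have the following property, which contains both Voiculescu's theorem on the absence of Cartan subalgebras \cite{Voi} and Ozawa's solidity theorem \cite{OzSolid} for these factors.

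\begin{defn}[Ozawa--Popa \cite{OP1}]
A finite von Neumann algebra $M$ is \textit{strongly solid} if $\NN_M(P)''$ is amenable whenever $P \subset M$ is a diffuse amenable von Neumann subalgebra.
\end{defn}

\noindent Subalgebras are unital, and $\NN_M(P)$ is the group of unitaries $u \in M$ with $uPu^* = P$. In \cite{OP2} the same authors treated lattices in $\SL(2,\R)$ and $\SL(2,\C)$, and Sinclair \cite{Sin} then reached all ICC lattices in $\SO(n,1)$ and $\SU(n,1)$. Both of these are closed subgroups of $\Un(n,1)$, so Sinclair's theorem is contained in the following statement, whose proof is the purpose of this note.

\begin{thm}\label{thm:main}
Let $\G$ be a discrete subgroup of $\Un(n,1)$. Then $L\G$ is strongly solid. In particular, this holds for every ICC lattice in $\SO(n,1)$ or $\SU(n,1)$, $n \geq 2$.
\end{thm}

The statement is known, and so are more general ones \cite{CS, PV, BHV, DP}. The shortest earlier route that we know is that of Boutonnet and Carderi \cite[\S 3]{BC}. For the groups above it rests on three substantial results: their weak amenability \cite{DCH, CH}, the weak compactness theorem \cite[Theorem 3.5]{OP1}, and their bi-exactness, which comes from an amenable boundary action \cite{Ska, BO}. The proof in \cite{Sin} also uses the first two. In place of the third it uses Shalom's results on cocycles \cite{Sha} and a theory of amenable correspondences. Here none of these results is quoted. We need only Connes' characterization of amenability, the Powers--St\o rmer inequality and the Gaussian construction. All the geometry is read off from the identity \eqref{eq:main} below. The price is generality: the argument does not apply to $\Sp(n,1)$ or to arbitrary hyperbolic groups.

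The outline is still that of Ozawa and Popa. One finds vectors in $L^2(P \vt P^o)$ which almost commute with the normalizer, and deforms them into a coarse correspondence. As in \cite{Sin}, the deformation $\alpha_t$ is the Gaussian one of Parthasarathy and Schmidt \cite{PS}. Each of the two steps becomes simpler.

For the first step, Ozawa and Popa use the functionals $x \otimes y^o \mapsto \tau(\varphi(x)y)$, where $\varphi$ has finite rank. These are normal but not positive. They must be corrected to states, and their almost invariance is obtained by proving that $P$ and one normalizing unitary generate an amenable algebra. We use instead $x \otimes y^o \mapsto \tau(\alpha_t(x)y)$, which is visibly an almost invariant state. Our main observation, which we have not found in the literature, is that \textit{this state is already normal on $P \vt P^o$}. Normality is clear for large $t$, and it spreads to all $t > 0$ by analytic continuation. Continuing a family of multipliers from a region where they are summable is a classical way to prove weak amenability \cite{DCH, PySz, OzWA}, and Lemma \ref{lem:cb} is an estimate of that classical kind. For the multipliers used here it follows from the binomial series.

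In the second step, the obstacle met in \cite{Sin} is that only a high tensor power of the relevant correspondence is weakly contained in the coarse one. We take the tensor power of the deformation at the outset. The deformed vectors then lie asymptotically in a multiple of the coarse correspondence, and a hypertrace can be written down directly. The use of tensor powers comes from \cite{Sin, CS}, and Avsec \cite{Avs} used a similar passage to a good subcorrespondence for $q$-Gaussian algebras.

\section{Preliminaries}

Throughout, $\G < \Un(n,1)$ is discrete and $M = L\G$, with canonical unitaries $u_g$. All traces are denoted by $\tau$, and inner products are linear in the first variable. We write $M^o$ for the opposite algebra, $\bar u = (u^*)^o$, and $\odot$ for the algebraic tensor product.

\subsection{Amenability and Correspondences}

A von Neumann algebra $Q \subset \B(L^2M)$ is \textit{amenable} if it is the range of a norm one projection defined on $\B(L^2M)$. We use two standard facts about a tracial von Neumann algebra $P$.

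\begin{enumerate}
\item[(A)] If $P$ is amenable, then the representation of $P \odot P^o$ on any $P$-$P$ correspondence is contractive for the minimal tensor norm (Connes \cite{Con}, Effros--Lance \cite{EL}; see \cite[\S 3.8 and \S 9.3]{BO}).
\item[(B)] If $D, D' \in L^1(P)$ are positive, then $\nor{D^{1/2} - D'^{1/2}}_2^2 \leq \nor{D - D'}_1$ (the Powers--St\o rmer inequality, \cite[Lemma 2.10]{Haa}).
\end{enumerate}

We also recall the usual hypertrace criterion, cf.\ \cite[Theorem 2.1]{OP1}.

\begin{lem}\label{lem:hypertrace}
Let $\GG \subset \UU(M)$ be a group. Suppose that $\Psi$ is a state on $\B(L^2M)$ with $\Psi|_M = \tau$ and $\Psi(u^*Tu) = \Psi(T)$ for all $u \in \GG$ and all $T$. Then $Q = \GG''$ is amenable.
\end{lem}

\begin{proof}
For $x \in M$, both $\abs{\Psi(Tx)}$ and $\abs{\Psi(xT)}$ are at most $\nor{T}\nor{x}_2$. So the identity $\Psi(Tx) = \Psi(xT)$ extends from the span of $\GG$ to $Q$. For $T \geq 0$ and $x \in Q_+$ it gives $0 \leq \Psi(Tx) \leq \nor{T}\tau(x)$. Hence $\tau(E(T)x) = \Psi(Tx)$, $x \in Q$, defines a positive unital projection $E$ onto $Q$.
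\end{proof}

\subsection{The Ball Model}

The group $\Un(n,1)$ preserves the form $(v|w) = v_0\bar w_0 - \sum_{j=1}^n v_j \bar w_j$ on $\C^{n+1}$. Write the first column of $g \in \G$ as $g_{00}\,(1, o_g)$ with $o_g \in \C^n$, and put $c(g) = \abs{g_{00}} \geq 1$. Evaluating the form on the first columns of $g$ and $h$ gives
\begin{equation}\label{eq:main}
c(h^{-1}g) = c(g)\,c(h)\,\abs{1 - \ip{o_g}{o_h}}, \qquad 1 - \abs{o_g}^2 = c(g)^{-2}.
\end{equation}
Thus $\abs{o_g} < 1$ and $o_e = 0$. It follows that $c(g^{-1}) = c(g)$ and $c(gh) \leq 2c(g)c(h)$.

\begin{lem}\label{lem:growth}
There is an integer $N \geq 1$ with $\sum_{g \in \G} c(g)^{-N} < \infty$.
\end{lem}

\begin{proof}
Up to unitary factors from $\Un(1) \times \Un(n)$, each $g$ is a hyperbolic rotation by some $r \geq 0$. So $c(g) = \cosh r$ and $\nor{g^{\pm 1}} = e^r \leq 2c(g)$. By discreteness there is $\e > 0$ such that $\e \leq \nor{g^{-1}h - 1} \leq 2c(g)\nor{h - g}$ for distinct $g,h \in \G$. Therefore $\{g \in \G : c(g) \leq R\}$ is an $\e/(2R)$-separated subset of the ball of radius $2R$ in $M_{n+1}(\C)$. Its cardinality is bounded by a polynomial in $R$.
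\end{proof}

We fix such an $N$. Note that $c(g) \to \infty$ as $g \to \infty$ in $\G$.

\subsection{The Cocycle and its Gaussian Deformation}

Let $\FF = \bigoplus_{j \geq 0} (\C^n)^{\otimes j}$ and
\[
b(g) = \bigoplus_{j \geq 1} j^{-1/2}\, o_g^{\otimes j} \in \FF .
\]
Let $\HH$ be the closed real span of these vectors, equipped with the real part of the inner product. In $\HH$ we have $\ip{b(g)}{b(h)} = -\log\abs{1 - \ip{o_g}{o_h}}$, so by \eqref{eq:main}
\[
\nor{b(g) - b(h)}^2 = 2\log c(h^{-1}g), \qquad b(e) = 0.
\]
These distances are left invariant. By polarization, the formula $\pi(g)b(h) = b(gh) - b(g)$ therefore defines an orthogonal representation $\pi$ of $\G$ on $\HH$, for which $b$ is a cocycle. This cocycle goes back to Faraut and Harzallah \cite{FH}. The next lemma replaces the integrability results of \cite{Sha}.

\begin{lem}\label{lem:decay}
For each fixed $h \in \G$ we have $\ip{\pi(g)b(h)}{b(h)} = O(c(g)^{-1})$.
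\end{lem}

\begin{proof}
The coefficient equals $\log\abs{1 - \ip{o_g}{o_h}} - \log\abs{1 - \ip{o_{gh}}{o_h}}$. Both moduli are at least $1 - \abs{o_h}$, so its absolute value is at most $\abs{o_{gh} - o_g}/(1 - \abs{o_h})$. By \eqref{eq:main} and the inequality $c(g) \leq 2c(gh)c(h)$,
\[
\abs{o_{gh} - o_g}^2 \leq 2\,\abs{1 - \ip{o_{gh}}{o_g}} = \frac{2c(h)}{c(g)c(gh)} \leq \frac{4c(h)^2}{c(g)^2}. \qedhere
\]
\end{proof}

The Gaussian construction (see \cite{PS, PetS}) provides an abelian tracial von Neumann algebra $A_0$, generated by unitaries $w(\xi)$, $\xi \in \HH$, with
\[
w(\xi)w(\xi') = w(\xi + \xi'), \qquad \tau(w(\xi)) = e^{-\nor{\xi}^2}.
\]
It carries the trace preserving action $\sigma_g(w(\xi)) = w(\pi(g)\xi)$. We let $\G$ act diagonally on $A = A_0^{\vt N}$, keep the name $\sigma$ for this action, and set $\tilde M = A \rtimes \G \supset M$. For $t > 0$ and $\re z > 0$ put
\[
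\omega_t(g) = w\bigl(\sqrt{t/N}\; b(g)\bigr)^{\otimes N} \in \UU(A), \qquad \varphi_z(g) = c(g)^{-2z}.
\]
Then $\omega_t(gh) = \omega_t(g)\sigma_g(\omega_t(h))$ and $\tau(\omega_t(g)) = \varphi_t(g)$. So $\alpha_t(u_g) = \omega_t(g)u_g$ defines a normal trace preserving $\ast$-homomorphism $\alpha_t : M \to \tilde M$, and for $x,y \in M$
\begin{equation}\label{eq:alpha}
\tau(\alpha_t(x)y) = \sum_{g \in \G} \varphi_t(g)\,\tau(xu_g^*)\,\tau(u_g y).
\end{equation}
Taking $y = x^*$ shows that $\nor{\alpha_t(x) - x}_2 \to 0$ as $t \to 0$.

\section{Normality by Analytic Continuation}

\begin{lem}\label{lem:cb}
For $\re z > 0$, the map $u_g \mapsto \varphi_z(g)u_g$ extends to a normal completely bounded map $m_z : M \to M$, and
\[
\nor{m_z}_{\rm cb} \leq C(z) := \prod_{j \geq 0}\Bigl(1 + \frac{(\im z)^2}{(j + \re z)^2}\Bigr).
\]
The function $C$ is locally bounded on the half-plane $\re z > 0$.
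\end{lem}

\begin{proof}
The last assertion is clear. Write $z = t + ir$. For $\abs{\lambda} < 1$,
\[
(1 - \lambda)^{-z} = \sum_{j \geq 0} \beta_j(z)\lambda^j, \qquad \beta_j(z) = \frac{z(z+1)\cdots(z+j-1)}{j!}.
\]
Let $R$ be the operator on $\FF$ which multiplies the $j$-th summand by $\beta_j(z)/\beta_j(t)$. Comparing the two products factor by factor gives $\nor{R}^2 \leq C(z)$. By \eqref{eq:main}, $\kappa_g = c(g)^{-t}\bigoplus_{j \geq 0} \beta_j(t)^{1/2}\, o_g^{\otimes j}$ is a unit vector, and
\[
\ip{R\kappa_g}{\kappa_h} = (c(g)c(h))^{-t}\,(1 - \ip{o_g}{o_h})^{-z}.
\]
Multiply this by the same identity with $g$ and $h$ exchanged. Using \eqref{eq:main} again, we get $\varphi_z(h^{-1}g) = \ip{\xi_g}{\xi'_h}$, where
\[
\xi_g = c(g)^{-2ir}\, R\kappa_g \otimes \overline{\kappa_g}, \qquad \xi'_h = c(h)^{2ir}\, \kappa_h \otimes \overline{R\kappa_h}
\]
are vectors in $\FF \otimes \bar\FF$ of norm at most $\nor{R}$. Define operators on $\ell^2\G$ by $W\delta_g = \delta_g \otimes \xi_{g^{-1}}$ and $W'\delta_g = \delta_g \otimes \xi'_{g^{-1}}$. Then $m_z(x) = W'^*(x \otimes 1)W$ is the required map.
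\end{proof}

\begin{thm}\label{thm:normal}
Let $P \subset M$ be amenable and let $t > 0$. There is a positive $D_t \in L^1(P \vt P^o)$ such that
\[
\tau\bigl(D_t\,(x \otimes y^o)\bigr) = \tau(\alpha_t(x)y) \qquad \text{for all } x,y \in P.
\]
\end{thm}

\begin{proof}
Let $B = P \otimes_{\min} P^o$. By Kaplansky's density theorem, $L = L^1(P \vt P^o)$ embeds isometrically in $B^*$, so it is a closed subspace. For $\re z > 0$ define $\mu_z$ on $P \odot P^o$ by
\begin{equation}\label{eq:mu}
\mu_z(x \otimes y^o) = \tau(m_z(x)y) = \sum_{g \in \G} \varphi_z(g)\,\tau(xu_g^*)\,\tau(u_g y).
\end{equation}
By (A), applied to $L^2(P)$, the functional $x \otimes y^o \mapsto \tau(xy)$ is a state on $B$. Its composition with $(E_P \circ m_z) \otimes \id$ is $\mu_z$. Hence $\mu_z \in B^*$ and $\nor{\mu_z} \leq C(z)$. Since $\abs{\varphi_z} \leq 1$, the series in \eqref{eq:mu} converges uniformly in $z$. Thus $z \mapsto \mu_z$ is locally bounded, and it is holomorphic when evaluated on a dense subspace of $B$. By Cauchy's estimates it is holomorphic as a $B^*$-valued function.

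If $\re z > N/2$, then $\varphi_z \in \ell^1(\G)$, so \eqref{eq:mu} is a norm convergent sum of elements of $L$. The holomorphic function $z \mapsto \mu_z + L \in B^*/L$ therefore vanishes on an open set, and hence identically. In particular $\mu_t$ is given by some $D_t \in L$.

Finally, let $M \odot M^o$ act on $L^2(\tilde M)$ by
\begin{equation}\label{eq:rep}
(x \otimes y^o)\cdot\zeta = \alpha_t(x)\,\zeta\, y.
\end{equation}
By (A) this action is min-contractive on $P \odot P^o$, and by \eqref{eq:alpha} $\mu_t$ is the vector state of $1 \in L^2(\tilde M)$. So $\mu_t$ is a state on $B$, and $D_t \geq 0$ by Kaplansky's theorem.
\end{proof}

Following \cite{OP1}, we pass to square roots. Put $\eta_t = D_t^{1/2}$, a positive unit vector in $L^2(M \vt M^o)$, and expand it as
\[
\eta_t = \sum_{g \in \G} u_g \otimes \eta_t(g), \qquad \eta_t(g) \in L^2(M^o).
\]

\begin{cor}\label{cor:vectors}
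If $P \subset M$ is diffuse and amenable, then:
\begin{enumerate}
\item $(\id \otimes \tau)(\eta_t^2) = 1$ for all $t > 0$;
\item $\lim_{t \to 0} \nor{[u \otimes \bar u, \eta_t]}_2 = 0$ for all $u \in \NN_M(P)$;
\item $\lim_{t \to 0} \nor{\eta_t(g)}_2 = 0$ for all $g \in \G$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) holds because $\mu_t(x \otimes 1) = \tau(x)$ for $x \in P$.

(2) The unitary $u \otimes \bar u$ normalizes $P \odot P^o$. Hence $(u \otimes \bar u)D_t(u \otimes \bar u)^*$ lies in $L^1(P \vt P^o)$, and it is the density of the vector state of $(u \otimes \bar u)\cdot 1 = \alpha_t(u)u^*$ in the representation \eqref{eq:rep}. That representation is min-contractive on $P \odot P^o$, so (B) gives
\[
\nor{[u \otimes \bar u, \eta_t]}_2^2 \leq \nor{(u \otimes \bar u)D_t(u \otimes \bar u)^* - D_t}_1 \leq 2\nor{\alpha_t(u)u^* - 1}_2 \to 0.
\]

(3) Choose projections $p_1, \dots, p_k \in P$ of trace $1/k$ with sum $1$, and consider the projection $q = \sum_i p_i \otimes p_i^o$. We have $\nor{q\eta_t}_2^2 = \sum_i \tau(\alpha_t(p_i)p_i) \to 1$, so $\nor{\eta_t - q\eta_t}_2 \to 0$. Let $e_g$ be the projection of $L^2M$ onto $\C u_g$. Since $e_g p_i e_g = e_g/k$, we have $(e_g \otimes 1)q(e_g \otimes 1) = (e_g \otimes 1)/k$. Therefore
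\[
\nor{\eta_t(g)}_2 = \nor{(e_g \otimes 1)\eta_t}_2 \leq k^{-1/2} + \nor{\eta_t - q\eta_t}_2 ,
\]
and $k$ is arbitrary.
\end{proof}

\section{Proof of the Main Theorem}

Let $\CC = \bigoplus_{h \in \G} L^2M \otimes L^2M$ be a direct sum of coarse correspondences, so that $M$ acts on the left of the first factor and on the right of the second. Acting on the first factor, $\B(L^2M)$ extends the left action of $M$ and commutes with the right action.

\begin{lem}\label{lem:coarse}
Let $s > 0$. There are an $M$-bimodular partial isometry $U : \CC \to L^2(\tilde M)$ and elements $v_h \in A$, $h \in \G$, such that $\nor{v_h}_2 \leq 1$, each $v_h u_h$ lies in the range of $U$, and $\nor{\omega_s(h) - v_h}_2 \to 0$ as $h \to \infty$.
\end{lem}

\begin{proof}
Fix $h$, put $\xi = \sqrt{s/N}\; b(h)$, and let $v_h = (w(\xi) - e^{-\nor{\xi}^2})^{\otimes N}$. This is the orthogonal projection of $\omega_s(h)$ onto $(L^2A_0 \ominus \C)^{\otimes N}$. So
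\[
\nor{\omega_s(h) - v_h}_2^2 = 1 - \nor{v_h}_2^2 = 1 - \bigl(1 - c(h)^{-4s/N}\bigr)^N ,
\]
which tends to $0$ as $h \to \infty$. Next, the function
\[
f(g) = \ip{\sigma_g(v_h)}{v_h} = \Bigl(e^{-2\nor{\xi}^2}\bigl(e^{2\ip{\pi(g)\xi}{\xi}} - 1\bigr)\Bigr)^N
\]
satisfies $\abs{f(g)} \leq \abs{2\ip{\pi(g)\xi}{\xi}}^N$. It is summable by Lemmas \ref{lem:decay} and \ref{lem:growth}. The vectors $u_g v_h u_k$, $(g,k) \in \G \times \G$, have the Gram matrix
\[
\ip{u_g v_h u_k}{u_{g'} v_h u_{k'}} = \delta_{gk,\,g'k'}\, f(g'^{-1}g),
\]
all of whose rows and columns have $\ell^1$-norm $\nor{f}_1$. By Schur's test, $u_g \otimes u_k \mapsto u_g v_h u_k$ extends to a bounded map $S_h : L^2M \otimes L^2M \to L^2(\tilde M)$. It is $M$-bimodular, and its range contains $v_h u_h$.

Choose $\e_h > 0$ with $\sum_h \e_h^2\nor{S_h}^2 < \infty$. The map $(\zeta_h)_h \mapsto \sum_h \e_h S_h\zeta_h$ from $\CC$ to $L^2(\tilde M)$ is bounded and $M$-bimodular. Take $U$ to be the partial isometry in its polar decomposition.
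\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $P \subset M$ be diffuse and amenable, and let $\eta_t$ be as in Corollary \ref{cor:vectors}. Fix $s > 0$, take $U$ and $v_g$ from Lemma \ref{lem:coarse}, and set
\[
\tilde\eta_t = (\alpha_s \otimes \id)(\eta_t) = \sum_{g \in \G} \omega_s(g)u_g \otimes \eta_t(g) \in L^2(\tilde M \vt M^o).
\]
This vector is positive, and $(\id \otimes \tau)(\tilde\eta_t^{\,2}) = \alpha_s(1) = 1$ by Corollary \ref{cor:vectors}(1). Hence for all $x \in \tilde M$,
\begin{equation}\label{eq:tracial}
\ip{(x \otimes 1)\tilde\eta_t}{\tilde\eta_t} = \tau(x), \qquad \nor{(x \otimes 1)\tilde\eta_t}_2 = \nor{\tilde\eta_t(x \otimes 1)}_2 = \nor{x}_2 .
\end{equation}
For $u \in \NN_M(P)$, replacing $u$ by $\alpha_s(u)$ in the first leg and using \eqref{eq:tracial} gives
\begin{equation}\label{eq:central}
\nor{[u \otimes \bar u, \tilde\eta_t]}_2 \leq \nor{[u \otimes \bar u, \eta_t]}_2 + 2\nor{\alpha_s(u) - u}_2 .
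\end{equation}
The vector $\sum_g v_g u_g \otimes \eta_t(g)$ lies in the range of $U \otimes 1$, so
\begin{equation}\label{eq:range}
\nor{\tilde\eta_t - (UU^* \otimes 1)\tilde\eta_t}_2^2 \leq \sum_{g \in \G} \nor{\omega_s(g) - v_g}_2^2\, \nor{\eta_t(g)}_2^2 \longrightarrow 0
\end{equation}
as $t \to 0$. Indeed, the first factor vanishes at infinity on $\G$, while the second has sum $1$ and tends to $0$ pointwise by Corollary \ref{cor:vectors}(3).

Now put $\zeta_t = (U^* \otimes 1)\tilde\eta_t \in \CC \otimes L^2(M^o)$. Let $\Psi_s$ be a weak$^*$ cluster point, as $t \to 0$, of the positive functionals
\[
T \mapsto \ip{(T \otimes 1)\zeta_t}{\zeta_t}, \qquad T \in \B(L^2M).
\]
Since $U$ is bimodular, \eqref{eq:tracial} and \eqref{eq:range} show that $\Psi_s|_M = \tau$. In particular $\Psi_s$ is a state. For $u \in \NN_M(P)$, the operator $T \otimes 1$ commutes with left multiplication by $1 \otimes \bar u$ and with right multiplication by $(u \otimes \bar u)^*$. Hence
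\[
\ip{(u^*Tu \otimes 1)\zeta_t}{\zeta_t} = \ip{(T \otimes 1)\zeta'_t}{\zeta'_t}, \qquad \text{where } \zeta'_t = (u \otimes \bar u)\zeta_t(u \otimes \bar u)^* .
\]
By bimodularity again, $\nor{\zeta'_t - \zeta_t} \leq \nor{[u \otimes \bar u, \tilde\eta_t]}_2$. So \eqref{eq:central} and Corollary \ref{cor:vectors}(2) yield
\[
\abs{\Psi_s(u^*Tu) - \Psi_s(T)} \leq 4\,\nor{T}\,\nor{\alpha_s(u) - u}_2 .
\]
Any weak$^*$ cluster point of $\Psi_s$ as $s \to 0$ therefore satisfies the hypotheses of Lemma \ref{lem:hypertrace} with $\GG = \NN_M(P)$. Thus $\NN_M(P)''$ is amenable.
\end{proof}

\end{document}
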